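# The Sharp Threshold for Perfect Matchings under Uniform Sampling in Regular Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how sparsely the edges of a $d$-regular bipartite graph on $2n$ vertices can be sampled without losing all perfect matchings. Goel, Kapralov, and Khanna proved that an independent uniform sample at rate $O(\frac{n\ln n}{d^2})$ suffices, and left a gap of $\ln^2 n$ to their lower bound. We close this gap and determine the leading constant. The worst-case threshold is
$$(1+o(1))\max\left\{\frac{\ln n}{d},\ \frac{(\ln 2)^2\,n}{d^2\ln(en/d)}\right\}$$
whenever this expression tends to zero, and it is $\Theta(1)$ otherwise. We also show that if the edges arrive in random order and $d\ge((\ln 2)^2+\epsilon)\frac{n}{\ln n\ln\ln n}$, then with high probability a perfect matching appears as soon as no vertex is isolated. The constant is again best possible. Glebov, Luria, and Simkin had proved this for $d=\omega(n/\ln^{1/3}n)$. Our proof gives each potential Hall violator a short signature, and excludes all violators with the same signature by a sampling lemma for flows. Finally, we show that a randomized algorithm needs $\Omega(n\ln n/\ln\ln n)$ probes to find a perfect matching in the worst case, so the known $O(n\ln n)$ running time is nearly optimal.

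## 1 Introduction

Let $G=(U,V,E)$ be a simple bipartite graph with $|U|=|V|=n$ in which all degrees equal $d$. By König's theorem, $E$ is a disjoint union of $d$ perfect matchings. Let $G_p$ be the subgraph that keeps each edge independently with probability $p$. We ask for the smallest $p$ such that, for every such $G$, the graph $G_p$ has a perfect matching with probability $1-o(1)$ (w.h.p.).

Goel, Kapralov, and Khanna [8] proved that $p=O(\frac{n\ln n}{d^2})$ suffices, and gave graphs for which $p=o(\frac{n}{d^2\ln n})$ does not. Their sampling theorem led to an algorithm that beats the $O(nd)$ time of Cole, Ost, and Schirra [3] on dense graphs. The same authors later reached time $\tilde O(n^{1.5})$ by non-uniform sampling [9] and $O(n\ln n)$ by random walks [10], but these papers do not lower the uniform sampling rate. Azarmehr, Blum, and Vakilian [1] recently extended the sampling theorem to graphs that are regular on one side, at the same rate.

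The only better rate we know of is due to Glebov, Luria, and Simkin [7]. For $d=\omega(n/\ln^{1/3}n)$ they proved a hitting time theorem: when the edges arrive in random order, w.h.p. a perfect matching appears at the moment the last isolated vertex disappears. They also showed that this can fail for $d$ of order $n/(\ln n\ln\ln n)$.

In this paper we close both gaps. Throughout, let
$$N=\frac nd,\qquad \beta=(\ln 2)^2,\qquad p_0=\frac{\beta n}{d^2\ln(eN)}.$$
We prove (Theorem 2.1 in Section 2) that once the sampling rate exceeds $(1+\epsilon)p_0$, isolated vertices are w.h.p. the only obstruction to a perfect matching. For $d\le n^{1-\Omega(1)}$ this lowers the rate of [8] by a factor of $\Theta(\ln^2n)$. It also extends the hitting time theorem to all $d\ge(\beta+\epsilon)n/(\ln n\ln\ln n)$. Both statements are sharp, including the constant $\beta$ (Theorem 3.1 in Section 3).

A union bound over Hall violators loses a logarithmic factor, because exponentially many violators can have nearly the same cut. We instead group them by how they cut a random subgraph with about $N$ components that contains a perfect matching. A whole group is excluded once a certain network on about $N$ nodes retains a path from its source to its sink. We find this path by following a random walk along a unit flow. The constant $\beta$ is the maximum of $\ln x\ln(1-x)$, and it measures the risk that the walk gets stuck at a node.

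Several tools are adapted from earlier work. Relating Hall violators to cuts, and decomposing along small cuts, come from [8]. Describing a cut by the few edges it shares with a packed tree is due to Karger [11], and our signatures resemble the fingerprints of the container method [12]. Contraction to $O(n/d)$ nodes is used for minimum cuts in [6]. Our walk is related to the one in [10] and to the stack model of Diaconis and Fulton [4]. The treatment of small sets follows the classical arguments for complete host graphs [2, 5]. The graphs in Section 3 are those of [8], also used in [7], with optimized parameters.

We do not improve the $O(n\ln n)$ running time of [10]. We show instead (Theorem 4.1 in Section 4) that at most a factor of $O(\ln\ln n)$ can be gained in the worst case. The work [10] gives an $\Omega(nd)$ bound for deterministic algorithms, and its journal version rules out time $o(n\ln n)$ with high probability on multigraphs. We know of no earlier superlinear bound on the expected time of randomized algorithms.

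## 2 The Sampling Threshold: An Upper Bound

Give each edge an independent label that is uniform in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Let $\tau_M$ be the least $p$ for which $G_p$ has a perfect matching, and let $\tau_I$ be the least $p$ for which it has no isolated vertex. Clearly $\tau_M\ge\tau_I$.

**Theorem 2.1** *Fix $\epsilon\in(0,1)$. For every $d$-regular bipartite graph on $2n$ vertices, w.h.p.*
$$\tau_M\le\max\{\tau_I,\ (1+\epsilon)p_0\}.$$

**Corollary 2.2** *Fix $\epsilon\in(0,1)$.*

*(a) If $p\ge\max\{\frac{\ln n+\omega(1)}{d},(1+\epsilon)p_0\}$, then w.h.p. $G_p$ has a perfect matching.*

*(b) If $d\ge(\beta+\epsilon)\frac{n}{\ln n\ln\ln n}$, then w.h.p. $\tau_M=\tau_I$.*

All estimates in this section hold for $n$ large in terms of $\epsilon$, uniformly in $d$ and $G$. Implied constants may depend on $\epsilon$. We set
$$\gamma=\frac{\epsilon}{10},\qquad \lambda=\max\{\ln n-\ln\ln n,\ (1+\epsilon)dp_0\},\qquad p_1=\frac\lambda d,\qquad \rho=\exp(\lambda^\gamma).$$
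The theorem is trivial if $(1+\epsilon)p_0\ge1$, so we assume otherwise. Then $d>\ln n$, and hence $p_1<1$.

### 2.1 Hall Violators and Cuts

The *weight* of an edge set $F$ is $w(F)=|F|/d$. The graph $G_{p_1}$ avoids $F$ with probability at most $e^{-\lambda w(F)}$.

For $X\subseteq U\cup V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Let $\mathrm{out}(X)$ be the set of edges from $X\cap U$ to $V\setminus X$, and let $b(X)=|X\cap U|-|X\cap V|$. Regularity gives $w(\mathrm{out}(X))-w(\delta(X)\setminus\mathrm{out}(X))=b(X)$. Therefore
$$w(\mathrm{out}(X))\ge\max\{b(X),\ w(\delta(X))/2\}\qquad\text{whenever } b(X)\ge1. \tag{1}$$
A set $Y$ spans at most $|Y|^2/4$ edges, so
$$|\delta(Y)|\ge|Y|\,(d-|Y|/2). \tag{2}$$

We call $X$ a *violator* of a spanning subgraph $H$ if $b(X)\ge1$ and $H$ has no edge in $\mathrm{out}(X)$. By Hall's theorem, $H$ has a perfect matching if and only if it has no violator. The *scale* of a violator is the power of two $k$ with $k\le w(\delta(X))<2k$. By (1), $1\le k\le n$.

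### 2.2 Sampling a Flow Network

**Lemma 2.3** *Consider a directed multigraph with arc weights $w_e\ge0$, a source $s$, a sink $t$, and at most $q$ other nodes. Suppose that every node set containing $s$ but not $t$ has outgoing weight at least $\phi>0$. Let $\mu,\nu>0$, and keep each arc $e$ independently with probability at least $1-e^{-(\mu+\nu)w_e}$. Then the probability that no path from $s$ to $t$ is kept is at most*
$$\exp\left(-\nu\phi\, e^{-\beta q/(\mu\phi)}\right).$$

**Proof:** We first note that
$$-y\ln(1-e^{-y})\le\beta\qquad\text{for all }y>0. \tag{3}$$
With $x=e^{-y}$, the left side is $\ln x\ln(1-x)$, which is symmetric about $1/2$. Its derivative has the sign of $(1-x)\ln(1-x)-x\ln x$. This function is concave on $[0,1/2]$ and vanishes at both ends, so the maximum is at $x=1/2$.

By scaling, assume $\phi=1$. Declare each arc *early* with probability $1-e^{-\mu w_e}$, and give it an exponential clock of rate $w_e$, all independently. We may assume that an arc is kept exactly when it is early or its clock rings by time $\nu$.

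Fix a node set $R$ with $s\in R$ and $t\notin R$. For $y\notin R$, let $r(y)$ be the probability that $y$ reaches $t$ along early arcs with tails outside $R$. We claim that
$$\sum_{e=(x,y):\ x\in R,\ y\notin R}w_e\,r(y)\ \ge\ e^{-\beta q/\mu}. \tag{4}$$

By the max-flow min-cut theorem, there is an acyclic unit flow $f\le w$ from $R$ to $t$ that uses no arc with head in $R$ or tail $t$. Let $\theta_y$ be the flow through a node $y\notin R\cup\{t\}$, and ignore nodes with $\theta_y=0$. Each such $y$ draws an infinite sequence of independent outgoing arcs, choosing $e$ with probability $f_e/\theta_y$. It then marks an initial segment of this sequence, of independent length $\mathrm{Poisson}(\mu\theta_y)$. The arcs receive independent $\mathrm{Poisson}(\mu f_e)$ numbers of marks, so we may couple the experiments to make every marked arc early.

Now leave $R$ along an arc $e$ chosen with probability $f_e$, and at each later node follow the first arc of its sequence. Since $f$ is acyclic, this gives a simple path $\Pi$ to $t$ that visits $y$ with probability $\theta_y$. The path is independent of the Poisson lengths. All of its arcs after the first are marked with probability
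$$\mathbb E\prod_{y\in\Pi\setminus(R\cup\{t\})}(1-e^{-\mu\theta_y})\ \ge\ \exp\Big(\sum_y\theta_y\ln(1-e^{-\mu\theta_y})\Big)\ \ge\ e^{-\beta q/\mu},$$
by Jensen's inequality and (3). Since $f\le w$, this proves (4).

Finally, let $R_z$ be the set of nodes reachable from $s$ using early arcs and arcs whose clocks have rung by time $z$. Reveal this growing set by examining only arcs with tails in it. As long as $t\notin R_z$, the clocks of the arcs leaving $R_z$ have not rung, and the arcs with tails outside $R_z$ are unexamined. By (4), conditionally on the past, $t$ joins the set at rate at least $e^{-\beta q/\mu}$. Hence $\Pr[t\notin R_\nu]\le\exp(-\nu e^{-\beta q/\mu})$. ∎

### 2.3 Short Signatures for Violators

Let $q=\lfloor N/(1-\gamma)\rfloor$. The next lemma is a variant of the tree packing theorem of Nash-Williams and Tutte [13, 14].

**Lemma 2.4** *There is a random spanning subgraph $\Gamma$ of $G$ that always contains a perfect matching, always has at most $q$ components, and contains each edge with probability at most $3/(\gamma d)$.*

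**Proof:** Consider a partition of the vertices into $j$ nonempty parts. At most $q$ parts have $2(1-\gamma)d$ or more vertices. By (2), every other part has at least $\gamma d$ boundary edges. So at least $(j-q)\gamma d/2$ edges join different parts. In particular, $G$ has at most $q$ components.

Given nonnegative edge costs, run Kruskal's algorithm until exactly $q$ components remain. For $z\ge0$, suppose the edges of cost at most $z$ form $j$ components. Then the forest has $\max\{j-q,0\}$ edges of cost above $z$. This is at most $2/(\gamma d)$ times the number of all edges of cost above $z$. Integrating over $z$ shows that the forest costs at most $2/(\gamma d)$ times the total cost.

By the minimax theorem, some distribution on spanning forests with $q$ components contains each edge with probability at most $2/(\gamma d)$. To such a forest, add a uniformly random member of a decomposition of $E$ into $d$ perfect matchings. ∎

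For later use, we bound the probability of something slightly more general than a violator. Before sampling, fix:

- an integer $k\ge1$;
- a set $E_1\subseteq E$ with $w(E_1)\le\rho k$;
- at most $\rho k$ edge sets, called *bins*, each of weight at most $4/\lambda$.

Call a vertex set $X$ *dangerous* if it has the following properties.

P1. $b(X)\ge1$, $\ \delta(X)\subseteq E_1$, and $k/2\le w(\delta(X))\le2k$.

P2. The edges of $G_{p_1}$ in $\mathrm{out}(X)$ are covered by at most $2k$ bins.

**Theorem 2.5** *A dangerous set exists with probability at most $\exp(-\lambda^\gamma)$.*

**Proof:** Let $h=\lceil24k/\gamma\rceil$, and draw $\Gamma$ independently of the labels. For any $X$ satisfying P1, Markov's inequality shows that with probability at least $1/2$ both
$$|\Gamma\cap\delta(X)|\le h\qquad\text{and}\qquad|\Gamma\cap E_1|\le\rho h.$$
So it suffices to fix $\Gamma$ with $|\Gamma\cap E_1|\le\rho h$, and to show that a dangerous $X$ with $|\Gamma\cap\delta(X)|\le h$ exists with probability at most $\frac12\exp(-\lambda^\gamma)$.

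A *signature* of such an $X$ records the set $F=\Gamma\cap\delta(X)$, the end of each edge of $F$ that lies in $X$, and at most $2k$ bins witnessing P2. The number of possible signatures is at most
$$(e\rho)^h\cdot2^h\cdot(e\rho)^h=\exp(O(k\lambda^\gamma)). \tag{5}$$

Fix a signature that is consistent with some set satisfying P1. Let $B$ be the union of its bins, so $w(B)\le8k/\lambda$. The graph $\Gamma\setminus F$ has at most $q+h$ components, and every set with this signature is a union of them. We consider two cases.

**Case 1:** $\lambda k\ge32N$. There are at most $2^{q+h}$ candidates for $X$, and $q\le2N\le\lambda k/16$. By (1), each candidate satisfying P1 has $w(\mathrm{out}(X)\setminus B)\ge k/4-8k/\lambda$. So the signature belongs to a dangerous set with probability at most $2^{q+h}e^{-\lambda k/4+8k}$. Multiplying by (5) gives at most $e^{-\lambda k/8}$, which suffices.

**Case 2:** $\lambda k<32N$. Here $\beta N/\ln(eN)\le\lambda<32N$. Thus $N\to\infty$, $\lambda=N^{1+o(1)}$, and both $k$ and $h$ are $O(\ln N)$.

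Take a set $X$ that satisfies P1 and is consistent with the signature. Let $S$ be the union of the components containing the recorded ends of the edges of $F$, and let $T$ be the union of those containing the other ends. Then $S\subseteq X$ and $T\cap X=\emptyset$. Both sets are nonempty, since $b(X)\ne0$ forces the perfect matching $M\subseteq\Gamma$ to cross $X$.

Let $X'$ be any union of components that contains $S$ and avoids $T$. We have
$$b(X')=\sum_{uv\in M}\big(\mathbf 1[u\in X']-\mathbf 1[v\in X']\big),\qquad u\in U,\ v\in V.$$
Edges of $M\setminus F$ contribute zero, and edges of $M\cap F$ contribute exactly as they do for $X$. Hence $b(X')=b(X)\ge1$, and (1) gives
$$w(\mathrm{out}(X')\setminus B)\ \ge\ \phi:=1-8k/\lambda=1-o(1).$$

Orient the edges of $E\setminus B$ from $U$ to $V$, and give each weight $1/d$. Contract $S$ to a source, $T$ to a sink, and each remaining component to a node. We have just verified the cut condition of Lemma 2.3 for this network. If a dangerous set has our signature, then no arc of $G_{p_1}$ leaves it in the network, so no path from the source to the sink survives.

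Apply the lemma with $\mu=(1-\gamma)\lambda$ and $\nu=\gamma\lambda$. Since $(1-\gamma)^2(1+\epsilon)\ge1+6\gamma$ and $\gamma<1/10$,
$$\frac{\beta(q+h)}{\mu\phi}\le\frac{(1+o(1))\ln N}{(1-\gamma)^2(1+\epsilon)}\le(1-3\gamma)\ln N.$$
So the signature belongs to a dangerous set with probability at most $\exp(-\gamma\lambda\phi N^{3\gamma-1})\le\exp(-\lambda^{2\gamma})$. By (5), there are only $\exp(O(\lambda^\gamma\ln\lambda))$ signatures, and the union bound completes the proof. ∎

### 2.4 A Decomposition for Dense Graphs

Theorem 2.5 applies with $E_1=E$ whenever $k\ge n/\rho$. This covers all scales if $\rho\ge n$. In this subsection we assume $\rho<n$ and fix a power of two $k<n/\rho$.

Now $\lambda<(\ln n)^{1/\gamma}$ and $N\le\lambda\ln(en)/\beta$. Writing $\tilde O$ to hide powers of $\ln n$, we have $\lambda,N=\tilde O(1)$. On the other hand, $\rho$ exceeds every fixed power of $\ln n$. In particular, any quantity that is $\tilde O(n/\sqrt\rho)$ is less than $d/\lambda$.

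The decomposition is deterministic and proceeds as follows.

1. Start with the single part $U\cup V$. While some part can be split into two sets, each of at least $d$ vertices, with weight less than $2k$ between them, split it. There are at most $2N$ final parts, so the set $E_0$ of edges between parts has weight at most $4Nk$.

2. Let $Z$ be the set of vertices whose edges in $E_0$ have weight more than $1/\lambda$. Then $|Z|\le8Nk\lambda$.

3. Let $E_1$ consist of $E_0$ and all edges meeting $Z$. Then $w(E_1)=\tilde O(k)\le\rho k$. At each $v\notin Z$, the edges of $E_1$ have weight $c(v)\le1/\lambda+|Z|/d\le2/\lambda$.

4. Greedily group the vertices outside $Z$ so that the sum of $c(v)$ is at most $4/\lambda$ in every group, and at least $2/\lambda$ in all groups but one. The edges of $E_1$ meeting a group form a bin. There are at most $1+\lambda w(E_1)\le\rho k$ bins.

Theorem 2.5 applies to this choice of $E_1$ and bins. We call the edges outside $E_1$ *inner*. An inner edge joins two vertices of the same part, both outside $Z$.

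**Lemma 2.6** *If $w(\delta(X))<2k$, then there is a vertex set $D$, disjoint from $Z$ and of size at most $24Nk$, such that:*

*(i) $\delta(X\triangle D)\subseteq E_1$;*

*(ii) $|\delta(X\triangle D')|<|\delta(X)|$ for every nonempty $D'\subseteq D$.*

**Proof:** No final part $C$ can be split, so one of $C\cap X$ and $C\setminus X$ has fewer than $d$ vertices. Call it $Y_C$, and let $Y=\bigcup_CY_C$. By (2), $w(\delta(Y_C))\ge|Y_C|/2$. Also $\delta(Y_C)\subseteq\delta(X)\cup E_0$. Summing over the parts gives $|Y|/2\le2(2k+4Nk)$, so $|Y|\le24Nk$.

Let $D=Y\setminus Z$. In each part, $X\triangle D$ contains all or none of the vertices outside $Z$, which gives (i). For $v\in D$, the edges from $v$ to vertices of its own part outside $Y$ have weight at least $1-1/\lambda-|Y|/d>1/2$. They all lie in $\delta(X)$, and they leave the cut when a set $D'\ni v$ is flipped. Only the remaining edges at $D'$ can enter the cut, which gives (ii). ∎

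Let $p_2=3p_1$. Let $Z^+$ consist of $Z$ and all ends of edges of $E_1$ that lie in $G_{p_2}$. An edge is *good for* its end $v$ if it is inner and its other end is outside $Z^+$. For a subgraph $H$ and a vertex set $S$, let $\mathrm{Nb}_H(S)$ be the set of vertices reached from $S$ by edges of $H$ that are good for their end in $S$.

**Lemma 2.7** *With probability $1-\tilde O(\rho^{-1/2})$, the following holds for every $H$ that has no isolated vertex and satisfies $G_{p_1}\subseteq H\subseteq G_{p_2}$. If $S\subseteq U\setminus Z$ or $S\subseteq V\setminus Z$, and $|S|\le24Nk$, then $|\mathrm{Nb}_H(S)|\ge|S|$.*

**Proof:** We have $\mathbb E|Z^+|\le|Z|+6\lambda w(E_1)=\tilde O(n/\rho)$. So $|Z^+|\le n/\sqrt\rho$ except with probability $\tilde O(\rho^{-1/2})$. Condition on labels of $E_1$ for which this bound holds. This fixes $Z^+$ and leaves the labels of inner edges independent and uniform.

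Let $v\notin Z$, and let $B$ be a set of at most $24Nk$ vertices. The good edges for $v$ that avoid $B$ have weight at least $1-2/\lambda-(|Z^+|+|B|)/d\ge1-4/\lambda$. Hence
$$\Pr[\text{none of these edges is in }G_{p_1}]\le e^{4-\lambda}=\tilde O(1/n). \tag{6}$$

Suppose the conclusion fails for some $H$, and take an inclusion-minimal failing set $S$.

If $S=\{v\}$, then $v$ has no good edge in $G_{p_1}$. As $v$ is not isolated in $H$, either $v\in Z^+$ or $G_{p_2}$ has an inner edge from $v$ to $Z^+$. Such an edge is not good for $v$, so its label is independent of the event in (6). The expected number of these vertices is at most
$$\tilde O(1/n)\cdot\big(|Z^+|+2n|Z^+|p_2\big)=\tilde O(\rho^{-1/2}).$$

If $|S|=s\ge2$, minimality implies that $B=\mathrm{Nb}_H(S)$ has exactly $s-1$ vertices, each joined to $S$ by at least two inner edges of $G_{p_2}$. Moreover, $G_{p_1}$ has no good edge from $S$ that avoids $B$. These two conditions concern disjoint sets of edges. Since $np_2=\tilde O(1)$, the probability that such a pair $S,B$ exists is at most
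$$2\sum_{s\ge2}\binom ns\binom n{s-1}(s^2p_2^2)^{s-1}\,\tilde O(1/n)^s\ \le\ \sum_{s\ge2}n\,\tilde O(1/n)^s=\tilde O(1/n).$$
As $\rho<n$, the lemma follows. ∎

### 2.5 Proof of Theorem 2.1

Apply Theorem 2.5 with $E_1=E$ and no bins, for each power of two $k\ge1$ with $n/\rho\le k\le n$. There are $O(\ln n)$ such values, and $\exp(-\lambda^\gamma)=o(1/\ln n)$. Thus w.h.p.
$$G_{p_1}\text{ has no violator of scale at least }n/\rho. \tag{7}$$
If $\rho\ge n$, then $G_{p_1}$ has a perfect matching. In this case $\lambda>\ln n$, so $p_1=(1+\epsilon)p_0$ and we are done.

Assume now that $\rho<n$, so $d=n/\tilde O(1)$. At rate $(\ln n-\ln\ln n)/d$, the vertices of $U$ are isolated independently, each with probability $(1+o(1))\frac{\ln n}{n}$. At rate $p_2$, the expected number of isolated vertices is at most $2ne^{-3\lambda}=o(1)$. So w.h.p.
$$(\ln n-\ln\ln n)/d<\tau_I\le p_2. \tag{8}$$
Let $\tau=\max\{\tau_I,(1+\epsilon)p_0\}$ and $H=G_\tau$. Then $H$ has no isolated vertex, and (8) gives $G_{p_1}\subseteq H\subseteq G_{p_2}$.

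By a union bound, w.h.p. the decomposition at every scale $k<n/\rho$ has no dangerous set and satisfies the conclusion of Lemma 2.7. We show that these events, together with (7) and (8), force a perfect matching in $H$.

Suppose not, and choose a violator $X$ of $H$ that minimizes $|\delta(X)|$. It is also a violator of $G_{p_1}$, so its scale $k$ is less than $n/\rho$. Use the decomposition at this scale, and take $D$ from Lemma 2.6. By part (i), an inner edge outside $\delta(X)$ has both or neither of its ends in $D$.

Let $A=D\cap X\cap U$ and $A'=(D\cap X\cap V)\setminus Z^+$. We claim that $X\setminus(A\cup A')$ is a violator of $H$.

- Every edge of $H$ at $A$ stays inside $X$, so $\mathrm{Nb}_H(A)\subseteq A'$. Lemma 2.7 gives $|A'|\ge|A|$. Thus deleting $A\cup A'$ does not decrease $b$.
- An edge of $H$ from $X\cap U$ to $A'$ is inner, because $A'$ avoids $Z^+$. It lies outside $\delta(X)$, so its end in $U$ belongs to $A$. Thus the deletion creates no outgoing edge of $H$.

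By Lemma 2.6(ii) and the choice of $X$, we get $A=A'=\emptyset$. In particular, $D\cap X\subseteq V$. Complementing $X$ and exchanging the roles of $U$ and $V$ preserves both the cut and the property of being a violator. The same argument therefore gives $D\setminus X\subseteq U$.

Consequently $\tilde X=X\triangle D$ satisfies $b(\tilde X)=b(X)+|D|$. By (1) and Lemma 2.6(ii),
$$|D|<b(\tilde X)\le w(\delta(\tilde X))\le w(\delta(X))<2k.$$
Flipping one vertex changes the cut weight by at most one, so
$$k\le w(\delta(X))\le w(\delta(\tilde X))+|D|\le2w(\delta(\tilde X)).$$
Together with Lemma 2.6(i), this shows that $\tilde X$ satisfies P1.

An edge of $G_{p_1}$ in $\mathrm{out}(\tilde X)$ is not in $\mathrm{out}(X)$, so it has an end in $D$. It lies in $E_1$, and hence in the bin of that end. Since $|D|<2k$, property P2 holds too. So $\tilde X$ is dangerous, a contradiction. ∎

**Proof of Corollary 2.2:** In (a), the expected number of isolated vertices is at most $2ne^{-pd}=o(1)$. In (b), $dp_0\le(\frac{\beta}{\beta+\epsilon}+o(1))\ln n$, since $N/\ln(eN)$ is increasing. The lower bound in (8) holds for these degrees. So for a small fixed $\epsilon'>0$, w.h.p. $(1+\epsilon')p_0<\tau_I$. Now apply Theorem 2.1 with $\epsilon'$. ∎

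## 3 The Sampling Threshold: A Lower Bound

We next show that the chains of [8], with length about $\log_2N$, attain the constant $\beta$.

**Theorem 3.1** *Fix $\epsilon\in(0,1)$, and let $d=d(n)$ satisfy $N\to\infty$. There are $d$-regular bipartite graphs on $2n$ vertices such that w.h.p. $G_p$ has no perfect matching, provided that either (a) $p\le\frac14\min\{1,p_0\}$, or (b) $p_0\to0$ and $p\le(1-\epsilon)p_0$.*

**Proof:** Let $K=\lceil\log_2N\rceil$ and $W=\min\{d,\lfloor(N-2)/K\rfloor\}$. Write $d=g_1+\dots+g_W$ with positive integers that are as equal as possible. Then
$$g_j\le1+(1+o(1))\frac{dK}N=1+(1+o(1))\frac{\ln2}{p_0}.$$

Chain $j$ consists of $K$ blocks, each a copy of $K_{d,d}$ with a matching of size $g_j$ deleted. Add a source $u\in U$ and a sink $v\in V$, shared by all chains. Restore the missing degrees of chain $j$ with $K+1$ *bundles* of $g_j$ edges each. The first bundle joins $u$ to the $V$-side of the first block. The next $K-1$ bundles are matchings from the $U$-side of a block to the $V$-side of the following block. The last joins the $U$-side of the final block to $v$.

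This graph is $d$-regular and has $KWd+1\le n-d$ vertices per side. Place any $d$-regular bipartite graph on the remaining vertices.

A perfect matching matches $u$ into some chain. Each block has equally many vertices on its two sides, so the matching must use an edge from every bundle of that chain. A bundle survives with probability $1-(1-p)^{g_j}$. In case (a), this is at most $pg_j\le1/2$. In case (b), it is at most $1-2^{-(1-\epsilon+o(1))}\le1/2$. So a perfect matching survives with probability at most $W2^{-K}\le1/K=o(1)$. ∎

**Corollary 3.2** *Fix $\epsilon\in(0,\beta)$, and let $p^*=\max\{(\ln n)/d,\ p_0\}$.*

*(a) Let $d=\omega(\sqrt{n/\ln n})$. If $p\ge(1+\epsilon)p^*$, then for every $G$, w.h.p. $G_p$ has a perfect matching. If $p\le(1-\epsilon)p^*$, then for some $G$, w.h.p. it has none.*

*(b) If $d=O(\sqrt{n/\ln n})$, then for some $G$, w.h.p. $\tau_M=\Omega(1)$.*

*(c) If $d=\omega(\ln n)$ and $d\le(\beta-\epsilon)\frac n{\ln n\ln\ln n}$, then for some $G$, w.h.p. $\tau_M>\tau_I$.*

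**Proof:** In (a) we have $p^*\to0$, and the first claim follows from Corollary 2.2. For the second, use Theorem 3.1(b) when $p^*=p_0$. Otherwise, the vertices of $U$ are isolated independently with probability at least $n^{-1+\epsilon-o(1)}$.

In (b) we have $p_0=\Omega(1)$, so Theorem 3.1(a) applies.

In (c), w.h.p. $\tau_I\le(1+o(1))(\ln n)/d$. This bound is $o(1)$, and is at most $(1-\epsilon/\beta+o(1))p_0$. Apply Theorem 3.1(b) along subsequences where $p_0\to0$, and Theorem 3.1(a) along those where $p_0$ is bounded away from zero. ∎

## 4 Adaptive Algorithms for Perfect Matchings: A Lower Bound

We now nest chains inside one another to obtain graphs that are hard for adaptive algorithms as well. The input is given by adjacency arrays, as in [8, 10], and a *probe* reads one array entry.

**Theorem 4.1** *There is a constant $c>0$ such that the following holds whenever $d\ge\sqrt n\ln n$ and $N$ is sufficiently large. For every randomized algorithm making at most $cn\ln N/\ln\ln N$ probes, there is a simple $d$-regular bipartite graph on $2n$ vertices on which it outputs a perfect matching with probability at most $1/2$.*

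By Markov's inequality, an algorithm that is always correct needs $\Omega(n\ln n/\ln\ln n)$ expected time when $\sqrt n\ln n\le d\le n^{1-\Omega(1)}$.

**Proof:** Here $o(1)$ refers to $N\to\infty$. Let $L=\lfloor\ln N/(30\ln\ln N)\rfloor$, $W=L^{12}$, and $s_\ell=(3W)^\ell$. Then $s_L\le\sqrt N\le d$.

*The input distribution.* A unit of level $0$ is a *block* with $4d$ vertices per side. For $1\le\ell\le L$, a unit of level $\ell$ consists of a source in $U$, a sink in $V$, and $W$ *chains* of level $\ell$. Each chain is an ordered triple of units of level $\ell-1$. So a unit of level $\ell$ contains $s_\ell$ blocks.

Take $\lfloor N/(6s_L)\rfloor$ units of level $L$, and put a fixed $d$-regular graph on the remaining vertices, of which there are at least $n/6$ per side. The number $m$ of blocks is between $N/12$ and $N/6$, and there are $m/s_\ell$ units of level $\ell$.

Partition the blocks of each chain into *tracks* $(B,B',B'')$, taking one block from each of its three units in order. Divide $d$ into integer shares, as evenly as possible, among the $Ws_{\ell-1}$ tracks of a unit of level $\ell$. Each share $g$ is at most $6d/s_\ell$. A track with share $g$ has exactly $g$ edges of each of four kinds:

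- from the source to $B\cap V$;
- from $B\cap U$ to $B'\cap V$;
- from $B'\cap U$ to $B''\cap V$;
- from $B''\cap U$ to the sink.

Edges of the middle two kinds are *links* of level $\ell$. All other edges of the units lie inside blocks.

The two sides of a block meet equally many external edges, at most $\sum_\ell6d/s_\ell\le d$ each. So a simple $d$-regular graph with these counts exists: start with a regular graph in each block, delete a matching of the required size, and attach the external edges at its ends. Choose the input uniformly among all such graphs and all orderings of their arrays.

It suffices to show that a deterministic algorithm with at most $nL/1000$ probes succeeds on this input with probability at most $1/2$. We may assume that it knows the blocks, tracks, sources and sinks, and that it outputs disjoint pairs. A probe *exposes* an edge, revealing its positions in both arrays. We assume that no exposed position is probed.

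After the algorithm produces its output, we make it check the output pairs that would be links, by scanning the array of one end of each. It stops after checking $\lceil N\rceil$ pairs. The total number of probes is then at most $Q=nL/500=o(d^2)$.

*Links are hard to find.* We claim that, given any history, the next probe exposes a link of level $\ell$ with probability at most
$$\pi_\ell=\frac6{d\,s_\ell}. \tag{9}$$
We use a standard switching argument. By symmetry, suppose the probe is at $x\in B\cap U$ for a block $B$. Consider an input consistent with the history in which the probed position holds a link $xy'$ of level $\ell$. There are at least $4d^2-d-2d^2-Q\ge d^2$ unexposed edges $x'y$ inside $B$ such that neither $xy$ nor $x'y'$ is an edge.

Replacing $xy'$ and $x'y$ by $xy$ and $x'y'$, in the same array positions, gives another consistent input. The original is determined by the new input and the link $x'y'$, for which there are at most $6d/s_\ell$ choices. Double counting proves (9).

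By (9), the expected number of exposed links of level $\ell$ is at most $LN/s_\ell$. So with probability $1-o(1)$ fewer than $N$ links are exposed in total. In that event, if the output is a perfect matching, then all of its links are exposed.

*Charging probes to levels.* A chain of level $\ell$ becomes *heavy* once $T_\ell=ds_\ell/W^{3/4}$ probes have been made in its blocks. A probe in a block has *type* $\ell$ if $\ell$ is the highest level at which the chain containing that block is already heavy. If there is no such level, the probe has no type.

Let $Y_\ell$ count the links of level $\ell$ exposed by probes of type $\ell$. A probe has at most one type, and this type is determined before its answer is seen. So (9) gives
$$\mathbb E\sum_{\ell=1}^Ls_\ell Y_\ell\le\frac{6Q}d=\frac{6LN}{500}. \tag{10}$$

Call a unit of level $\ell\ge1$ *spoiled* if one of the following holds at the end.

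1. It lies in a heavy chain of higher level. The heavy chains of any one level contain at most $Q/(dW^{1/4})\le N/L^2$ blocks. So this affects an $O(1/L)$ fraction of the units of level $\ell$.

2. It meets an exposed link of higher level. The expected number of such links is at most $\sum_{j>\ell}LN/s_j$, so the expected fraction affected is $O(L/W)$.

3. The output pairs one of its vertices with a source or sink of higher level. This affects an $O(1/W)$ fraction.

4. In one of its $W$ chains, two links of level $\ell$ were exposed by probes made before the chain was heavy. By (9), this has probability at most $W(T_\ell\pi_\ell)^2=36/\sqrt W$.

The expected fraction of spoiled units is thus $o(1)$, uniformly over the levels. By Markov's inequality, with probability $1-o(1)$ the average of these fractions over the $L$ levels is at most $1/2$.

Suppose the output is a perfect matching with all its links exposed, and consider an unspoiled unit of level $\ell$. Conditions 2 and 3 fail, so the unit is matched within itself. Its source is matched into one of its chains. The three units of that chain are balanced, so the matching uses two links of level $\ell$ in the chain. Condition 4 fails, so one of them was exposed when the chain was already heavy. Condition 1 fails, so that probe has type $\ell$.

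Hence $Y_\ell$ is at least the number of unspoiled units of level $\ell$. Outside an event of probability $o(1)$, success therefore implies
$$\sum_\ell s_\ell Y_\ell\ge Lm/2\ge LN/24.$$
By (10) and Markov's inequality, the algorithm succeeds with probability at most $144/500+o(1)<1/2$. ∎
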